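\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}

\title{The local limit of uniform matroid bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider any matroid of rank $O(n)$ on the edges of $K_n$ that is invariant under permutations of the vertices. We prove that its uniform basis inside a regular graph of diverging degree has a local limit determined by the asymptotic ranks of cliques, whatever the graph. For minimally rigid graphs in $\mathbb{R}^k$, unions of $k$ spanning trees, and all other graph matroid families of dimension $k$, the limit is one and the same explicit branching process.
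\end{abstract}

\maketitle

\section{Introduction}

A matroid on the edge set of the complete graph $K_n$ is {\bf symmetric} if every permutation of the vertices maps independent sets to independent sets. A {\bf basis} of a graph $G\subset K_n$ is a maximal independent subset of its edges, and the {\bf uniform basis} of $G$ is a uniformly chosen one, viewed as a graph on all $n$ vertices. A {\bf graph matroid family} consists of a symmetric matroid for each $n$, each the restriction of the next, such that some graph is dependent. In such a family the rank of $K_n$ is $kn+O(1)$ for an integer $k$, the {\bf dimension} of the family (see Lemma \ref{lem:stars}).

Forests form a family of dimension $1$, and the uniform basis of a connected graph is then its uniform spanning tree (UST). Families of dimension $k$ include the unions of $k$ forests, the generic rigidity matroid in $\mathbb{R}^k$, and the matroid of symmetric rank $k$ matrix completion. Nachmias and Peres \cite{NP} discovered that the UST has the same local limit on all regular graphs of diverging degree. We show that this phenomenon follows from symmetry and the matroid axioms alone.

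\begin{thm}\label{thm:family}
Fix a graph matroid family of dimension $k\geq1$, and let $G_n$ be finite simple regular graphs whose degrees tend to infinity. The uniform basis of $G_n$ converges locally in probability to a three-type branching process $\cT_k$ that depends only on $k$.
\end{thm}

The tree $\cT_k$ is defined in Section \ref{sec:trees}. The tree $\cT_1$ is the Poisson$(1)$ branching process conditioned to survive, so Theorem \ref{thm:family} contains the theorem of \cite{NP}. It also shows, for instance, that about $17.0\%$ of the vertices of a large uniform Laman graph have degree $2$, and that about $9.7\%$ of the vertices of a large uniform minimally rigid graph in $\mathbb{R}^3$ have degree $3$.

Our main theorem assumes no relation between the matroids for different $n$. Let $M_n$ be a symmetric matroid on $K_n$, where $n$ runs through any sequence tending to infinity, and let $f_n(s)$ be the rank of a clique on $s$ vertices. We say that $\{M_n\}$ has {\bf profile} $g:(0,1]\to[0,\infty)$ if
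$$ f_n(\lceil\alpha n\rceil)/n\longrightarrow g(\alpha)\qquad\text{for all }\alpha\in(0,1]\,.$$
A family of dimension $k$ has profile $g(\alpha)=k\alpha$. By Helly's selection theorem, every sequence of symmetric matroids of rank $O(n)$ has a subsequence with a profile.

\begin{thm}\label{thm:main}
For every profile $g$ there are a law $\mu_g$ on locally finite rooted trees and a real number $\gamma(g)$ with the following property. Let $\{M_n\}$ be symmetric matroids with profile $g$, and let $G_n\subset K_n$ be $d$-regular with $d=d(n)\to\infty$. Then the uniform basis of $G_n$ converges locally in probability to $\mu_g$, and the number of bases of $G_n$ is
$$ d^{\,\mathrm{rank}(G_n)}\,e^{(\gamma(g)+o(1))n}\,.$$
\end{thm}

Among other models, this covers uniform forests and uniform connected subgraphs with any prescribed linear number of edges. These consequences, and a version for almost regular graphs, are stated in Section \ref{sec:extensions}. \\

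The local limit of the UST was found by Grimmett \cite{Gri} on complete graphs and by Hladk\'y, Nachmias and Tran \cite{HNT} on dense graphs. The theorem of \cite{NP} was extended to weighted networks by K\'usz \cite{Kusz} and to other determinantal processes by Nachmias and Peled \cite{NaPe}. M\'esz\'aros and Peled \cite{MP} recently derived it from a lower bound on the number of spanning trees and Marton's coupling inequality. We too pass from counting to local structure by concentration of measure. For spanning trees, the counting statement in Theorem \ref{thm:main} is due to Alon \cite{Alon}.

All of these works concern determinantal measures. In our setting there is no matrix-tree theorem and no electrical network. Negative correlation is open even for uniform forests (see Purbhoo \cite{Pur}), and the locality of their exponential growth rate in bounded degree graphs was proved only recently, by Bencs, Borb\'enyi and Csikv\'ari \cite{BBC}. As far as we know, the existence of the limit in Theorem \ref{thm:main} is new even when $G_n=K_n$. Symmetric matroids were studied by Kalai \cite{Kalai}, and the term graph matroid family is taken from Garamv\"olgyi \cite{Gar}. A link between the rigidity of sparse random graphs and their orientability was proved in the plane in \cite{KMT} and conjectured in all dimensions in \cite{LNPR}. \\

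The proof has four steps. First, outside a superexponentially small set of sparse graphs, the rank in \emph{any} symmetric matroid is determined, up to a small error, by the profile and the local statistics of the graph (Section \ref{sec:rank}). Second, any tree-like local statistics can be realized in $G_n$ at least as often, after normalization, as in a complete graph (Section \ref{sec:transplant}). These two steps produce many bases of $G_n$ that look like a typical basis of $K_n$. Third, log-concavity shows that $K_n$ has asymptotically the largest normalized number of bases, so we have produced an $e^{-o(n)}$ fraction of all bases of $G_n$. Fourth, by concentration, so large a fraction must have the typical local statistics. The tree $\cT_k$ is identified in Section \ref{sec:identify} by choosing a convenient matroid and host.

\subsection{Local limits}

For a graph $H$, a vertex $v$ and $\ell\geq1$, let $B_H(v,\ell)$ be the graph rooted at $v$ formed by the edges that have an endpoint at distance at most $\ell-1$ from $v$. When $H$ is finite, $p_\ell(H)$ denotes the law of the isomorphism class of $B_H(v,\ell)$ for a uniform vertex $v$. Random finite graphs $H_n$ {\bf converge locally in probability} to a random rooted graph $(\cT,o)$ if, for each $\ell$, the total variation distance between $p_\ell(H_n)$ and the law of $B_\cT(o,\ell)$ tends to $0$ in probability. This is the quenched form of Benjamini--Schramm convergence \cite{BS}.

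If $T$ is a finite rooted graph and $H,H'$ have the same $n$ vertices, then
\begin{equation}\label{eq:lip}
|p_\ell(H)(T)-p_\ell(H')(T)|\leq L\,\frac{|H\triangle H'|}{n}\,,\qquad L=2\ell\,|V(T)|^\ell\,.
\end{equation}
Indeed, suppose that adding an edge changes the ball around $v$, and that this ball is $T$ before or after the change. Then $v$ is joined to an endpoint of the edge by a path of length less than $\ell$ whose vertices all have degree less than $|V(T)|$. There are at most $L$ such $v$.

\subsection{The limiting trees}\label{sec:trees}

Fix $k\geq1$ and $x\geq0$. Let $J$ be a Poisson$(x)$ variable conditioned to be at least $k$, with $J=k$ when $x=0$, and put $\rho(x)=k\,\Prob(J=k)$. The branching process $\cT_{k,x}$ starts from a root of type I and has the following rules, with an independent copy of $J$ at each vertex.
\begin{itemize}
\item A vertex of type I has $J$ children. They are all of type I if $J=k$, and all of type III if $J>k$.
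\item A vertex of type II has $k-1$ children of type I.
\item A vertex of type III has $J$ children of type III.
\item In addition, every vertex has an independent Poisson$(\rho(x))$ number of children of type II.
\end{itemize}
Write $\psi_j(x)=\Prob(\mathrm{Poisson}(x)\geq j)$. Let $x_1=0$, and for $k\geq2$ let $x_k$ be the positive solution of
$$ x+2\rho(x)=2k\,,\qquad\text{equivalently}\qquad x\psi_k(x)/\psi_{k+1}(x)=2k\,.$$
The solution exists and is unique, because the last ratio is the mean of a Poisson$(x)$ variable conditioned to exceed $k$, which increases from $k+1$ to $\infty$. We define
$$\cT_k=\cT_{k,x_k}\,,\qquad \lambda_k=\lim_{x\downarrow x_k}x/\psi_k(x)\,.$$
For $k=1$ we get $J=1$ and $\rho=1$. Thus $\cT_1$ is an infinite path with independent Poisson$(1)$ trees attached, which is the critical Poisson tree conditioned to survive. Numerically $x_2\approx2.688$ and $x_3\approx5.071$. The root of $\cT_k$ has degree $k$ with probability $\rho e^{-\rho}/k$, where $\rho=k-x_k/2$, and this gives the figures quoted above.

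\subsection{Extensions}\label{sec:extensions}

As in \cite{NP}, but without asking for connectivity, we call simple graphs $G_n$ on $n$ vertices {\bf high degree almost regular} if, for some $d=d(n)\to\infty$, both the average degree and all but $o(n)$ of the degrees are $(1+o(1))d$.

\begin{thm}\label{thm:almost}
The local convergence in Theorems \ref{thm:family} and \ref{thm:main} holds for every high degree almost regular sequence.
\end{thm}

\begin{cor}\label{cor:edges}
Fix a graph matroid family of dimension $k\geq1$. Let $\{G_n\}$ be high degree almost regular and let $2m(n)/n\to c<\infty$. Choose $H_n$ uniformly among those $m(n)$-edge subgraphs of $G_n$ that have the largest possible rank. Then $H_n$ converges locally in probability to a limit depending only on $k$ and $c$. Moreover:
\begin{enumerate}
\item If $c\geq2k$, the limit is $\cT_{k,x}$, where $x\geq x_k$ solves $x+2\rho(x)=c$.
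\item If $c\leq\lambda_k$, the limit is the Poisson$(c)$ branching process.
\item If $k=1$ and $1\leq c\leq2$, the limit is $\cT_1$ with probability $c-1$, and an unconditioned Poisson$(1)$ branching process otherwise.
\end{enumerate}
\end{cor}

Since $\lambda_1=1$, this determines the limit of uniform forests and uniform connected subgraphs at every density.

\subsection{Notation}
\begin{itemize}
\item Graphs are identified with their edge sets, so $|H|$ is the number of edges. $K_S$ is the complete graph on the vertex set $S$, and $H[S]=H\cap K_S$.
\item We usually drop the index $n$. The rank function of $M$ is $r$, and $f(s)$ is the rank of a clique on $s$ vertices.
\item Given a profile $g$ we put $C=g(1)+1$. Statements are for large $n$, so that $f(n)\leq Cn$.
\item $h(\e)$ denotes a quantity that depends only on $\e$ and $C$ and tends to $0$ with $\e$. It may change from line to line, and always $0<\e<1$.
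\end{itemize}

\section{Preliminaries}

\subsection{Matroids}
We refer to \cite{Oxley} for circuits, closure, contraction and submodularity. If $r$ is a matroid rank function and $m,j\geq0$ are integers, then the {\bf truncation} $\min(r(F),m)$ and the {\bf elongation} $\min(|F|,r(F)+j)$ are matroid rank functions too. Both operations preserve symmetry.

\subsubsection{Log-concavity and concentration} We use two theorems that hold for all matroids.

\begin{thm}[\cite{AOV}, see also \cite{BH}]\label{thm:logconcave}
The polynomial $\sum_B\prod_{e\in B}z_e$, where $B$ ranges over the bases of a matroid, is log-concave on the nonnegative orthant.
\end{thm}

\begin{thm}[\cite{CGM}]\label{thm:conc}
Let $B$ be a uniform basis of a matroid of rank at most $R$. Let $Y$ be a function on bases that changes by at most $a$ when one element is exchanged. Then $\Prob(|Y(B)-\E Y(B)|\geq u)\leq2\exp(-u^2/(2Ra^2))$ for all $u>0$.
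\end{thm}

By \eqref{eq:lip}, a uniform basis $B$ of any matroid of rank at most $Cn$ on a subset of $K_n$ therefore satisfies
\begin{equation}\label{eq:conc}
\Prob\big(|p_\ell(B)(T)-\E\, p_\ell(B)(T)|\geq\eta\big)\leq2\exp\big(-\eta^2n/(8CL^2)\big)\,.
\end{equation}

\subsubsection{Count matroids} For an integer $k\geq0$, let $r_k(H)$ be the largest number of edges of $H$ that can each be assigned to one of their endpoints, with no vertex receiving more than $k$. This is the matching number of the bipartite graph that joins each edge of $H$ to $k$ copies of each of its endpoints. Thus $r_k$ is the rank function of a graph matroid family of dimension $k$, and K\"onig's theorem gives
\begin{equation}\label{eq:konig}
r_k(H)=\min_{S}\big(k|S|+|H\setminus K_S|\big)\,.
\end{equation}
The matching number per vertex is continuous under local convergence of bounded degree graphs \cite{NO,EL}. Applied to the bipartite graph above, this yields the following.

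\begin{thm}[\cite{NO,EL}]\label{thm:local}
For all $K,\Delta,\e$ there are $\ell$ and $\eta>0$ with the following property. Let $H,H'$ have $n,n'$ vertices and maximal degree at most $\Delta$, and let $p_\ell(H),p_\ell(H')$ be within total variation distance $\eta$. Then $\big||H|/n-|H'|/n'\big|\leq\e$, and $|r_k(H)/n-r_k(H')/n'|\leq\e$ for all $k\leq K$.
\end{thm}

\subsection{Counting subgraphs}
Call a sequence $G\subset K_n$ {\bf tame}, with parameter $d\to\infty$, if all degrees lie in $[d/3,2d]$ and all but $o(n)$ of them are $(1+o(1))d$. Regular graphs of diverging degree are tame. We regard $K_n$ as tame with parameter $n$. Throughout Sections \ref{sec:rank}--\ref{sec:proof}, the host $G$ is tame and $M$ has profile $g$.

The {\bf weight} of a family $\cA$ of subgraphs of $G$ is
$$ w(\cA)=\sum_{H\in\cA}d^{-|H|}\,,$$
and $W(G)$ denotes the weight of the family of all bases. Since $|G|\leq nd$, all subgraphs together have weight at most $e^n$. If $\cA'$ is obtained by deleting at most $\e n$ edges from each member of $\cA$, then
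\begin{equation}\label{eq:delete}
w(\cA)\leq w(\cA')\sum_{j\leq\e n}\binom{|G|}{j}d^{-j}\leq (e/\e)^{\e n}\,w(\cA')\,.
\end{equation}

\section{The rank of a sparse graph}\label{sec:rank}

We start with two ways of spanning a clique at small cost in rank. Put $\kappa(s)=f(s+1)-f(s)$ for $0\leq s<n$, and $\kappa(n)=0$. Let $t$ be the least $s$ with $\kappa(s)<s$.

\begin{lemma}\label{lem:stars}
For every graph $F$, vertex set $S$ and vertex $v\notin S$,
$$ r(F\cup K_{S\cup\{v\}})-r(F\cup K_S)\leq\kappa(|S|)\,,$$
and the left side vanishes if the closure of $F\cup K_S$ contains $\kappa(|S|)$ edges from $v$ to $S$. Furthermore $t=O(\sqrt n)$, the function $\kappa$ is nonincreasing on $[t,n]$, and $\kappa(s)\leq2Cn/s$ for $s\geq2t$.
\end{lemma}

\begin{proof}
The inequality is submodularity. Let $s=|S|$. After $K_S$ is contracted, the $s$ edges from $v$ to $S$ form a matroid of rank $\kappa(s)$ that is invariant under all permutations of these edges. It is therefore a uniform matroid, so any $\kappa(s)$ of the edges span the others. This proves the second claim.

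If $\kappa(s)<s$, then any $\kappa(s)+1$ of these edges are dependent after contracting $K_S$, and they stay dependent when a larger clique is contracted. Hence $\kappa(s+1)\leq\kappa(s)$, and by induction $\kappa$ is nonincreasing from $t$ on. Finally $\binom t2=f(t)\leq Cn$, and $(s-t+1)\kappa(s)\leq Cn$ for $s\geq t$.
\end{proof}

In a graph matroid family $t$ does not depend on $n$ once $n$ is large. So $\kappa$ is eventually constant, which justifies the definition of dimension. The next lemma uses a familiar construction from weak saturation \cite{Bol}.

\begin{lemma}\label{lem:seed}
Suppose that $F$ contains a dependent graph of maximal degree at most $\Delta$ with no edge meeting $S$. Then $r(F\cup K_S)\leq r(F)+2\Delta|S|$.
\end{lemma}

\begin{proof}
Take a circuit $Q$ in the dependent graph and an edge $uv\in Q$. Join every vertex of $S$ to every $Q$-neighbor of $u$ or $v$, which adds at most $2\Delta|S|$ edges. For distinct $a,b\in S$, replacing $u,v$ by $a,b$ turns $Q$ into a circuit through $ab$. Its other edges lie in $F$ or have been added, so $ab$ is spanned.
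\end{proof}

\subsection{Completing to a basis}

\begin{lemma}\label{lem:full}
There is $A=A(C)\geq1$ such that every $F\subset G$ satisfies
$$ r(F)\geq f(n)-A\big(|G\setminus F|/d+nd^{-1/3}\big)\,.$$
In particular $r(G)=g(1)n+o(n)$.
\end{lemma}

\begin{proof}
By taking $A\geq36C$ we may assume $|G\setminus F|\leq nd/36$. Repeatedly remove a vertex with fewer than $d/9$ remaining $F$-neighbors. Let $X$ be the set removed and $U$ its complement. At most $|X|d/9$ edges of $F$ meet $X$, so summing the $G$-degrees over $X$ gives $|X|d/3\leq2|X|d/9+2|G\setminus F|$. Thus $|X|\leq18|G\setminus F|/d\leq n/2$.

Put $\delta=d^{-1/3}$ and include each vertex of $U$ in $S$ independently with probability $\delta$. By the Chernoff and Markov inequalities, there is an outcome in which $\delta n/4\leq|S|\leq2\delta n$ and all but $n/d$ vertices of $U$ have at least $d^{2/3}/18$ $F$-neighbors in $S$. As $d\leq3n$, we have $|S|\geq2t$. Hence $\kappa(s)\leq8Cd^{1/3}$ for $s\geq|S|$.

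The graph $F[U\setminus S]$ has at least $nd/36-4\delta nd\geq nd/40$ edges, and it is a union of at most $4d$ disjoint matchings. The $\Delta=\lceil161C\rceil$ largest of these contain more than $Cn$ edges, so their union is dependent. By Lemma \ref{lem:seed}, adding $K_S$ to $F$ raises the rank by at most $4\Delta\delta n$.

Now enlarge the clique one vertex at a time, using Lemma \ref{lem:stars}. The remaining vertices of $U$ cost at most $(n/d)\cdot8Cd^{1/3}$ in total. After that, each vertex of $X$ costs at most $4C$. We end with $K_n$, which has rank $f(n)$.
\end{proof}

\begin{cor}\label{cor:complete}
Every independent set $I\subset G$ with $r(G)-|I|=j$ lies in at least $(d/2A)^je^{-o(n)}$ bases of $G$, uniformly in $I$. In particular $W(G)\geq(2A)^{-Cn}e^{-o(n)}$.
\end{cor}

\begin{proof}
Add edges to $I$ one at a time. When $i$ edges are still needed, the edges that may be added are those of $G\setminus F$, where $F$ is the closure in $G$ of the current set. Here $r(F)=r(G)-i$, so there are always at least $i$ choices. By Lemma \ref{lem:full} there are at least $id/2A$ choices when $i\geq2And^{-1/3}$. Multiply these bounds, divide by $j!$, and note that $nd^{-1/3}\log d=o(n)$.
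\end{proof}

\begin{cor}\label{cor:repair}
Let $\cA$ be a family of graphs $H\subset G$ with $|H|-r(H)\leq\e n$ and $r(G)-r(H)\leq\e n$. The bases of $G$ that differ in at most $2\e n$ edges from a member of $\cA$ have total weight at least $e^{-h(\e)n-o(n)}w(\cA)$.
\end{cor}

\begin{proof}
Replace each $H$ by a maximal independent subset $I$ and apply \eqref{eq:delete}. By Corollary \ref{cor:complete}, the bases containing $I$ have weight at least $d^{-|I|}(2A)^{-\e n}e^{-o(n)}$. A basis has at most $e^{h(\e)n}$ subsets that omit at most $\e n$ of its edges, which bounds the overcounting.
\end{proof}

\subsection{A formula for the typical rank}

Define
$$ b_k=\sup_{0<\alpha\leq1}\big(g(\alpha)-k\alpha\big)\,,\qquad R_K(H)=\min\Big\{|H|,\ \min_{0\leq k\leq K}\big(b_kn+r_k(H)\big)\Big\}\,,$$
where $k$ is an integer. Note that $R_K$ depends on the matroid only through its profile.

\begin{thm}\label{thm:rank}
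\begin{enumerate}
\item For each $K$ we have $r(H)\leq R_K(H)+o(n)$, uniformly in $H\subset K_n$.
\item For all $\e$ and $\Delta\geq1$ there is $K=K(\e,\Delta,C)$ such that the graphs $H\subset G$ with maximal degree at most $\Delta$ and $r(H)<R_K(H)-\e n$ have total weight at most $e^{O(n)}d^{-\e n/2}$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $f$ is nondecreasing, rounding $s/n$ up to a fine grid shows that for each fixed $k$,
\begin{equation}\label{eq:legendre}
\max_{0\leq s\leq n}\big(f(s)-ks\big)=b_kn+o(n)\,.
\end{equation}
For every $S$ we have $r(H)\leq f(|S|)+|H\setminus K_S|$. Part (1) now follows from \eqref{eq:legendre} and \eqref{eq:konig}.

For part (2), put $\delta=\e/(10\Delta)$, $K=\lceil2C/\delta\rceil$ and $D=\lceil K^2/\delta\rceil$. By Lemma \ref{lem:stars}, $\kappa(s)\leq K$ for $s\geq\delta n$. Fix a set $S_0$ of $\lceil\delta n\rceil$ vertices, and let $H$ be one of the graphs to be counted. The edges of $H$ that avoid $S_0$ are dependent, since otherwise $r(H)\geq|H|-\Delta|S_0|\geq R_K(H)-\e n$. Write
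$$\mathrm{cost}(S)=r(H\cup K_S)-r(H)\,.$$
Lemma \ref{lem:seed} gives $\mathrm{cost}(S_0)\leq2\Delta|S_0|$. Choose $S\supset S_0$ to maximize $\delta|S|-\mathrm{cost}(S)$. Then
\begin{equation}\label{eq:cost}
\mathrm{cost}(S)\leq\delta n+2\Delta|S_0|\leq\e n/3\,.
\end{equation}

Let $F$ be the closure of $H\cup K_S$ in $K_n$. We claim that
\begin{equation}\label{eq:sparse}
|F\setminus K_S|\leq(K+D)n\,.
\end{equation}
A vertex outside $S$ has fewer than $K$ $F$-neighbors in $S$, for otherwise it could be added to $S$ at no cost. Suppose next that $F[U]$ has minimal degree at least $D$ for some nonempty $U$ disjoint from $S$. In a uniform ordering of $U$, each vertex has fewer than $K$ earlier $F$-neighbors with probability at most $K/(D+1)$. (Random orderings were used in this way for rigidity by Vill\'anyi \cite{Vil}.) Add the vertices of $U$ to $S$ in an order with at most $K|U|/(D+1)$ such vertices. By Lemma \ref{lem:stars} the cost grows by at most $K^2|U|/(D+1)<\delta|U|$, contradicting the choice of $S$. So there is no such $U$, and at most $Dn$ edges of $F$ avoid $S$. This proves \eqref{eq:sparse}.

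Let $I$ be a basis of $H\setminus K_S$ after contracting $K_S$, and let $X=(H\setminus K_S)\setminus I$. Then
$$ r(H)=f(|S|)+|H\setminus K_S|-|X|-\mathrm{cost}(S)\,.$$
Put $k=\kappa(|S|)\leq K$. Since $\kappa$ is nonincreasing on $[t,n]$, the function $f(s)-ks$ attains its maximum over this interval at $s=|S|$. Allowing $s<t$ raises the maximum by at most $Kt=o(n)$. Thus \eqref{eq:legendre} and \eqref{eq:konig} give
$$f(|S|)+|H\setminus K_S|\geq b_kn+k|S|+|H\setminus K_S|-o(n)\geq R_K(H)-o(n)\,.$$
Together with \eqref{eq:cost} and the assumption on $r(H)$, this forces $|X|\geq\e n/2$.

We now encode $H$ by the triple $(S,H\setminus X,X)$. The first two entries determine $I$. They therefore determine $F$, which is the closure of $I\cup K_S$, and we have $X\subset F\setminus K_S$. By \eqref{eq:sparse}, the total weight is at most $2^n\cdot e^n\cdot2^{(K+D)n}d^{-\e n/2}$.
\end{proof}

\section{Tightness}

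\begin{lemma}\label{lem:tight}
Let $B$ be the uniform basis of $G$. For each $\e$ there is $\Delta=\Delta(\e,C)$ such that, for each fixed $q$, the following hold with probability tending to $1$. At most $\e n$ edges of $B$ meet a vertex of degree greater than $\Delta$, and all cycles of $B$ of length at most $q$ can be destroyed by deleting at most $\e n$ edges.
\end{lemma}

\begin{proof}
A basis has at most $2Cn/\Delta$ vertices of degree greater than $\Delta$, and these meet at most $4Cnd/\Delta$ edges of $G$. Choose this vertex set, then $j=\lceil\e n\rceil$ edges meeting it, and then the remaining edges. We find that the bases violating the first property have weight at most $2^ne^n(4Cn/\Delta)^j/j!$. For large $\Delta$ this is $o(W(G))$, by Corollary \ref{cor:complete}.

The graph $G$ has at most $n(2d)^{i-1}$ cycles of length $i$, so its cycles of length at most $q$ have total weight at most $2^qn/d$. A basis violating the second property contains $j=\lceil\e n/q\rceil$ edge-disjoint such cycles. These bases have weight at most $e^n(2^qn/d)^j/j!=o(W(G))$.
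\end{proof}

\begin{cor}\label{cor:tight}
For all $\ell$ and $\eta>0$ there is $\Delta'$ such that, with probability tending to $1$, at most $\eta n$ vertices are within distance $\ell$ in $B$ of a vertex of degree greater than $\Delta'$.
\end{cor}

\begin{proof}
On the event of Lemma \ref{lem:tight}, any vertex set $X$ together with its neighbors has size at most $(\Delta(\e,C)+1)|X|+\e n$. So for each $\eta$ there is $\eta'>0$ such that, with high probability, this size is at most $\eta n$ whenever $|X|\leq\eta'n$. Apply this $\ell$ times, and recall that at most $2Cn/\Delta'$ vertices have degree greater than $\Delta'$.
\end{proof}

\section{Proof of main theorem}\label{sec:proof}

\subsection{Transplanting local statistics}\label{sec:transplant}

No matroid appears in this subsection. We first record an estimate for the monomer-dimer model, in the spirit of \cite{HL,KK}.

\begin{lemma}\label{lem:dimer}
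Consider graphs $\Gamma$ on $N\to\infty$ vertices with edge weights $a_e>0$ and $\max_ea_e\to0$. Suppose that the weighted degrees are bounded and that all but $o(N)$ of them are $1+o(1)$. Fix $\beta\geq1$ and choose a matching $P$ with probability proportional to $\beta^{|P|}a(P)$, where $a(P)=\prod_{e\in P}a_e$. Then the expected number of unmatched vertices is at most $(\beta^{-1/2}+o(1))N$, and every event $\mathcal E$ of probability at least $1/2$ satisfies
$$\sum_{P\in\mathcal E}a(P)\geq e^{-N/2-o(N)}\,.$$
\end{lemma}

\begin{proof}
For now allow any $\beta>0$. Let $u(v,U)$ be the probability that $v$ is unmatched in the same model on $\Gamma-U$. Then
$$ u(v,U)=\theta\Big(\sum_{v'\notin U}a_{vv'}\,u(v',U\cup\{v\})\Big)\,,\qquad\theta(y)=\frac1{1+\beta y}\,.$$
We claim that for fixed $i$ and $j$, all but $o(N)$ vertices $v$ have $u(v,U)$ within $o(1)$ of the interval $\theta^j([0,1])$ for every $U\not\ni v$ with $|U|\leq i$. This is trivial for $j=0$. For the induction step, let $X$ be the exceptional set for $(i+1,j)$. The edges meeting $X$ have total weight $o(N)$. So for all but $o(N)$ vertices $v$, the edges from $v$ to $X\cup U$ have weight $o(1)$, and the recursion gives the claim for $(i,j+1)$.

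The intervals $\theta^j([0,1])$ shrink to the positive solution $y$ of $\beta y^2=1-y$. Hence the expected fraction of unmatched vertices tends to $y\leq\beta^{-1/2}$.

Let $Z$ be the partition function. Then $N^{-1}\partial_\beta\log Z=\E|P|/(\beta N)$ is uniformly bounded and tends to $(1-y)/(2\beta)$. Integrating from $0$ gives
$$N^{-1}\log Z\longrightarrow-\log y-\tfrac12(1-y)\geq\tfrac12\log\beta-\tfrac12\,.$$
For $\beta\geq1$ the sum in the statement is at least $\beta^{-N/2}Z/2$.
\end{proof}

The next proof uses the encoding of neighborhoods by colored half-edges due to Bordenave and Caputo \cite{BC}. The upper bound on $K_N$ is theirs, and the point is that a matching lower bound holds in every tame host.

\begin{thm}\label{thm:transplant}
Fix $\Delta$ and $\ell$. For a sequence of $N\to\infty$, let $\cA_N$ be a nonempty family of subgraphs of $K_N$ with maximal degree at most $\Delta$ and no cycle of length at most $2\ell$. Suppose that $p_\ell(H)=p^N$ for all $H\in\cA_N$, and that $p^N\to p$. For $\eta>0$, let $\cA'_n$ consist of the graphs $H\subset G_n$ of maximal degree at most $\Delta$ such that $p_\ell(H)$ is within total variation distance $\eta$ of $p$. Then
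$$\liminf_n\frac1n\log w(\cA_n')\geq\limsup_N\frac1N\log w(\cA_N)\,.$$
\end{thm}

\begin{proof}
A \emph{type} is an isomorphism class of rooted trees of height at most $\ell$ and maximal degree at most $\Delta$. Deleting an edge at the root of a type $\tau$ leaves two trees, rooted at the endpoints of that edge. Truncate both at height $\ell-1$. The \emph{color} of the edge is the resulting ordered pair of classes, with the side of the root first. Let $\bar c$ be the reversal of a color $c$, let $D_\tau(c)$ be the number of root edges of $\tau$ with color $c$, and put $m_c=\sum_\tau p(\tau)D_\tau(c)$. In a member of $\cA_N$, the colors of an edge seen from its two ends are reversals of each other, so $m_c=m_{\bar c}$. With $0\log0=0$, define
$$\Sigma(p)=-\sum_\tau p(\tau)\log p(\tau)-\sum_{\tau,c}p(\tau)\log\big(D_\tau(c)!\big)+\frac12\sum_cm_c(\log m_c-1)\,.$$
We show that $\Sigma(p)$ lies between the two sides of the desired inequality.

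\emph{Upper bound on $K_N$.} To specify $H\in\cA_N$, first choose the type $\tau_v$ of the ball around each vertex $v$. The multinomial coefficient gives the first term of $\Sigma$. Give $v$ exactly $D_{\tau_v}(c)$ half-edges of each color $c$, and pair the half-edges of color $c$ with those of color $\bar c$. Each $H$ with the chosen types arises from $\prod_{v,c}D_{\tau_v}(c)!$ pairings. By Stirling's formula there are $e^{o(N)}\prod_c(Nm^N_c/e)^{Nm_c^N/2}$ pairings, where $m_c^N$ is computed from $p^N$. Since $|H|=N\sum_cm_c^N/2$, we obtain $w(\cA_N)\leq e^{N\Sigma(p)+o(N)}$.

\emph{Lower bound on $G$.} If all $m_c$ vanish, the empty graph suffices, so assume otherwise. Assign independent types $\tau_v$ with law $p$ to the vertices of $G$. With high probability their empirical law is $p+o(1)$, and all but $o(n)$ vertices $v$ satisfy $\sum_{u\sim v}D_{\tau_u}(c)=(m_c+o(1))d$ for every $c$. Hence at least $\exp(-n\sum_\tau p(\tau)\log p(\tau)-o(n))$ assignments have these properties and use only types in the support of $p$.

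Fix such an assignment and attach half-edges as above. Let $\Gamma$ be the graph whose vertices are the half-edges, where a half-edge of color $c$ at $u$ is joined to each half-edge of color $\bar c$ at each $G$-neighbor of $u$, by an edge of weight $1/(dm_c)$. It has $n\sum_cm_c+o(n)$ vertices and satisfies the assumptions of Lemma \ref{lem:dimer}. Fix a small $\e$ and take $\beta=16/\e^2$.

The random matching $P$ projects to a multigraph $\widehat H$ supported on $G$. Any $j$ given edges of $\Gamma$ lie in $P$ with probability $O(d^{-j})$, and there are $O(nd^{j-1})$ ways to form a $j$-cycle of $\widehat H$. So the expected number of cycles with length in $[2,2\ell]$ is $O(n/d)$. Let $\mathcal E$ be the event that there are at most $n/\sqrt d$ such cycles and that at most an $\e$ fraction of the half-edges are unmatched. By Markov's inequality $\Prob(\mathcal E)\geq1/2$. The ratio $d^{-|P|}/a(P)$ has one factor $m_c^{1/2}$ for each matched half-edge of color $c$. Therefore Lemma \ref{lem:dimer} gives
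\begin{equation}\label{eq:matchings}
\sum_{P\in\mathcal E}d^{-|P|}\geq\exp\Big(\frac n2\sum_cm_c(\log m_c-1)-O(\e n)-o(n)\Big)\,.
\end{equation}
Here and below the constants in $O(\e n)$ depend only on $p,\Delta,\ell$.

Call a vertex \emph{faulty} if it is within distance $\ell$ in $\widehat H$ of an unmatched half-edge or of a cycle of length at most $2\ell$. On $\mathcal E$ there are $O(\e n)$ faulty vertices. Let $H\subset G$ be obtained from $\widehat H$ by merging parallel edges. We claim that if $v$ is not faulty, then $B_H(v,\ell)$ has type $\tau_v$ and each edge at $v$ has the color of its half-edge.

To see this, consider a half-edge at a vertex $u$, and the tree of non-backtracking walks from $u$ of length at most $j\leq\ell-1$ that do not start with that half-edge. If these walks meet no unmatched half-edge, the tree is the first component of the color, truncated at height $j$. This follows by induction on $j$. Indeed, the first component is assembled from the second components of the other half-edges at $u$, and these are the first components of their partners. Taking $j=\ell-1$ for the partners of the half-edges at $v$ proves the claim. In particular $H\in\cA_n'$ when $\e$ is small.

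It remains to bound the number of pairs $((\tau_v),P)$ that give the same $H$. There are at most $e^{O(\e\log(1/\e))n}$ ways to specify the faulty vertices, their types, and the multiplicities and colors of the edges at them. By the claim, $H$ then determines all other types and colors. This leaves at most $\prod_{v,c}D_{\tau_v}(c)!$ choices of $P$. Since $d^{-|H|}\geq d^{-|P|}$, summing \eqref{eq:matchings} over the assignments and letting $\e\to0$ gives $\liminf n^{-1}\log w(\cA_n')\geq\Sigma(p)$.
\end{proof}

\subsection{Comparison with the complete graph}

\begin{lemma}\label{lem:upper}
$W(G)\leq e^{o(n)}W(K_n)$.
\end{lemma}

\begin{proof}
Let $m=r(G)$ and let $\mathcal I$ be the family of independent $m$-subsets of $K_n$. These are the bases of a truncation of $M$, so $Q(z)=\sum_{I\in\mathcal I}\prod_{e\in I}z_e$ is log-concave by Theorem \ref{thm:logconcave}. It is also invariant under permutations of the vertices. The average of the indicator vector $\mathbf 1_G$ over all these permutations is constant, with value $|G|/\binom n2=(1+o(1))d/n$. Hence
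$$W(G)=d^{-m}Q(\mathbf 1_G)\leq e^{o(n)}n^{-m}|\mathcal I|\,.$$
By Lemma \ref{lem:full}, $m=f(n)-o(n)$. So Corollary \ref{cor:repair}, applied in $K_n$, gives $n^{-m}|\mathcal I|\leq e^{o(n)}W(K_n)$.
\end{proof}

Fix $\ell$ and a finite rooted graph $T$. Call $(\gamma,z)$ a {\bf limit pair} if, for some sequence of symmetric matroids on $K_N$ with profile $g$, we have $N^{-1}\log W(K_N)\to\gamma$ and $\E\,p_\ell(B)(T)\to z$, where $B$ is the uniform basis of $K_N$. Both quantities are bounded, the first by Corollary \ref{cor:complete}. So every sequence with profile $g$ has a subsequence that produces a limit pair.

\begin{lemma}\label{lem:lower}
Let $(\gamma,z)$ be a limit pair, possibly coming from matroids other than $\{M_n\}$. For every $\zeta>0$, the bases $B$ of $G$ with $|p_\ell(B)(T)-z|\leq\zeta$ have weight at least $e^{\gamma n-o(n)}$.
\end{lemma}

\begin{proof}
Fix a small $\e$. Take $\Delta$ from Lemma \ref{lem:tight}, then $K$ from Theorem \ref{thm:rank}, and then a radius $\ell'\geq\ell$ and a tolerance $\eta\leq\e$ from Theorem \ref{thm:local}. The constants in $O(\e)$ below depend only on $\ell$ and $T$.

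Consider the sequence that produces $(\gamma,z)$. By \eqref{eq:conc} and Lemma \ref{lem:tight}, at least half of the bases of $K_N$ have $|p_\ell(B)(T)-z|\leq\e$ and can be reduced, by deleting at most $2\e N$ edges, to a graph with maximal degree at most $\Delta$ and no cycle of length at most $2\ell'$. On such graphs $p_{\ell'}$ takes only polynomially many values. So \eqref{eq:delete} provides a family $\cA_N$ of reduced graphs with a common value $p^N$ of $p_{\ell'}$ and
$$w(\cA_N)\geq e^{(\gamma-h(\e)-o(1))N}\,.$$
Pass to a subsequence on which $p^N\to p$. Every $H\in\cA_N$ is independent, so part (1) of Theorem \ref{thm:rank} gives
$$(g(1)-2\e-o(1))N\leq R_K(H)\leq|H|\leq(g(1)+o(1))N\,.$$
Also $p_\ell(H)(T)=z+O(\e)$, by \eqref{eq:lip}.

Apply Theorem \ref{thm:transplant} with radius $\ell'$ and tolerance $\eta/2$. It gives subgraphs of $G$ of total weight at least $e^{(\gamma-h(\e)-o(1))n}$. By Theorem \ref{thm:local}, each of them satisfies
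$$|H|\leq(g(1)+\e)n\,,\qquad R_K(H)\geq(g(1)-3\e)n\,,\qquad p_\ell(H)(T)=z+O(\e)\,.$$
Since $d\to\infty$, part (2) of Theorem \ref{thm:rank} shows that those with $r(H)<(g(1)-4\e)n$ carry a negligible part of this weight. Corollary \ref{cor:repair} applies to the others, with $5\e$ in place of $\e$. It yields bases of total weight at least $e^{(\gamma-h(\e)-o(1))n}$, and these have $p_\ell(B)(T)=z+O(\e)$ by \eqref{eq:lip}. Now let $\e\to0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:main}.} We prove it for all tame hosts. Let $(\gamma,z)$ and $(\gamma',z')$ be limit pairs. Lemma \ref{lem:lower}, applied to the complete graphs and matroids that produce the second pair, gives $\gamma'\geq\gamma$. By symmetry all limit pairs have the same first coordinate, which we call $\gamma(g)$. Hence $n^{-1}\log W(K_n)\to\gamma(g)$ for every sequence with profile $g$. Lemmas \ref{lem:upper} and \ref{lem:lower} now give $n^{-1}\log W(G)\to\gamma(g)$, which is the counting statement.

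Fix a limit pair $(\gamma(g),z)$ and let $B$ be the uniform basis of $G$. By Lemma \ref{lem:lower}, for each $\zeta>0$,
$$\Prob\big(|p_\ell(B)(T)-z|\leq\zeta\big)\geq e^{-o(n)}\,.$$
This is compatible with \eqref{eq:conc} only if $\E\,p_\ell(B)(T)\to z$. So $p_\ell(B)(T)$ converges in probability to $z$, a number that depends only on $g,\ell,T$.

By Corollary \ref{cor:tight}, these limits sum to $1$ over $T$ for each $\ell$. The convergence therefore holds in total variation, and the limits are consistent as $\ell$ varies. They define a law $\mu_g$ on locally finite rooted graphs. By Lemma \ref{lem:tight} and \eqref{eq:lip}, the limit is $0$ whenever $T$ has a cycle, so $\mu_g$ is supported on trees. \qed

\section{Uniform bases of almost regular graphs}

We now prove that the convergence to $\mu_g$ holds for high degree almost regular $G$. Together with the identification of $\mu_g$ in Section \ref{sec:identify}, this gives Theorem \ref{thm:almost}. The counting statement can fail here, since $o(n)$ vertices of small degree may change the number of bases by more than $e^{o(n)}$. We therefore condition on the part of the basis that meets such vertices.

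\subsection{A tame subgraph}
Choose $\delta=o(1)$ such that at most $\delta n$ vertices have degree outside $[(1-\delta)d,(1+\delta)d]$ and the average degree is at most $(1+\delta)d$. The degrees of these exceptional vertices sum to at most $3\delta dn$. Remove them, and then repeatedly remove vertices with fewer than $d/3$ remaining neighbors. The set $X$ removed in the second stage satisfies $(1-\delta)d|X|\leq3\delta dn+2d|X|/3$, so $|X|=o(n)$.

The remaining induced graph $G'$ has $n'=n-o(n)$ vertices, and $|G\setminus G'|=o(nd)$. Its degrees lie in $[d/3,(1+\delta)d]$ and have average $(1+o(1))d$, so $G'$ is tame. By the bound on $\kappa$ in Lemma \ref{lem:stars}, the restriction of $M$ to $K_{n'}$ still has profile $g$. Lemma \ref{lem:full} then gives $r(G')=g(1)n+o(n)$, and hence $r(G)-r(G')=o(n)$.

\begin{lemma}\label{lem:outside}
The uniform basis $B$ of $G$ satisfies $|B\setminus G'|/n\to0$ in probability.
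\end{lemma}

\begin{proof}
Put $j=r(G')-|B\cap G'|$, so that $|B\setminus G'|=j+o(n)$. By Corollary \ref{cor:complete}, we can extend $B\cap G'$ to a basis of $G'$ in at least $(d/2A)^je^{-o(n)}$ ways. Complete each of these to a basis $B^*$ of $G$ using edges of $B\setminus G'$. The bases $B^*$ are distinct, and $B$ is recovered from any of them by deleting $j$ edges and adding $j$ edges of $G\setminus G'$. By double counting, the probability of a given value $j\geq1$ is at most
$$e^{o(n)}\,2^{Cn}\binom{|G\setminus G'|}{j}\Big(\frac{2A}{d}\Big)^j\leq e^{O(n)}\Big(\frac{2eA\,|G\setminus G'|}{dj}\Big)^j\,.$$
The sum of these bounds over $j\geq\e n$ tends to $0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:almost}}
Given $B\setminus G'=B_0$, the set $B\cap G'$ is a uniform basis of the matroid on $G'$ with rank function $r'(F)=r(F\cup B_0)-r(B_0)$. By Lemma \ref{lem:outside} and \eqref{eq:lip}, it suffices to show that this basis converges to $\mu_g$ for every deterministic sequence $B_0$ with $|B_0|=o(n)$. For $F\subset G'$, submodularity gives
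$$ r(F)-o(n)\leq r'(F)\leq r(F)\,,\qquad r'(G')-r'(F)\leq r(G')-r(F)\,.$$

By the last inequality, a set whose $r'$-rank is $i$ less than that of $G'$ has $r$-rank at most $f(n')-i$. So Corollary \ref{cor:complete}, and with it Corollary \ref{cor:repair}, holds for $r'$ with the same proof. The graphs constructed in Lemma \ref{lem:lower} have $r'(H)\geq r(H)-o(n)$, so the last step of that lemma can be carried out with $r'$. The bases of $r'$ are $r$-independent sets of size $r'(G')=f(n')-o(n)$, so the proof of Lemma \ref{lem:upper} with $m=r'(G')$ bounds their weight by $e^{o(n)}W(K_{n'})$. Finally, \eqref{eq:conc} holds for every matroid. The proof of Theorem \ref{thm:main} now gives convergence to $\mu_g$. \qed

\section{Identification of the limit}\label{sec:identify}

By Theorem \ref{thm:main}, we may compute $\mu_g$ from any matroids with profile $g$. We will find a uniform basis of an elongated count matroid inside the Erd\H{o}s--R\'enyi graph. Fix $k\geq1$ and, for $x>0$, put
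$$\lambda(x)=\frac{x}{\psi_k(x)}\,,\qquad\phi(x)=\frac{x\psi_k(x)}2-k\psi_{k+1}(x)\,.$$
Differentiation gives $\lambda'=(1-\rho)/\psi_k$ and $\phi'=(1-\rho)\psi_k/2$. The function $\rho$ decreases strictly from $k$ to $0$, and $\phi(0)=\phi(x_k)=0$. It follows that $\rho<1$ on $(x_k,\infty)$. So $\lambda$ maps this interval increasingly onto $(\lambda_k,\infty)$. For $\lambda=\lambda(x)$ in this range, $q(\lambda)=\psi_k(x)$ is the largest solution of $q=\psi_k(\lambda q)$, and
\begin{equation}\label{eq:phi}
\phi(x)=\frac12\int_{\lambda_k}^{\lambda(x)}q(u)^2\,du\,.
\end{equation}

We use three known facts about $H\sim G(n,\lambda/n)$.
\begin{itemize}
\item $H$ converges locally in probability to the Poisson$(\lambda)$ branching process.
\item If $\lambda<\lambda_k$, then $r_k(H)=|H|$ with high probability. For $k\geq2$ this is the orientability theorem of \cite{CSW,FR}. For $k=1$ it says that subcritical components have at most one cycle.
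\item If $\lambda=\lambda(x)$ with $x>x_k$, then with high probability the $(k+1)$-core of $H$ has $(\psi_{k+1}(x)+o(1))n$ vertices and $(x\psi_k(x)/2+o(1))n$ edges \cite{PSW,JL}.
\end{itemize}

\begin{prop}\label{prop:identify}
Let $x>x_k$ and $b=x/2+\rho(x)-k$. For the profile $g(\alpha)=k\alpha+b$, the law $\mu_g$ is that of $\cT_{k,x}$.
\end{prop}

\begin{proof}
Let $\lambda=\lambda(x)$, $q=q(\lambda)$ and $H\sim G(n,\lambda/n)$. The function $U\mapsto|H[U]|-k|U|$ is supermodular, so it has a unique largest maximizer $S=S(H)$. By \eqref{eq:konig}, its maximal value is $\Phi=|H|-r_k(H)$.

\emph{The conditional law of $H[S]$.} By supermodularity, a given set $S$ is the largest maximizer exactly when no subset has a larger value and every proper superset has a smaller one. By \eqref{eq:konig}, the first condition says that $r_k(H[S])=k|S|$. The second involves only edges outside $K_S$. Given $S$ and $\Phi$, the graph $H[S]$ is therefore uniform among the graphs on $S$ with $k|S|+\Phi$ edges and rank $k|S|$. That is, it is a uniform basis of $K_S$ in the elongation of $r_k$ by $\Phi$.

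\emph{The size of $S$.} Each vertex of $S$ can be assigned $k$ incident edges of $H[S]$, with no edge assigned twice. Following assigned edges shows that $S\subset S^{(j)}$, where $S^{(j)}$ is the set of $v$ such that $B_H(v,j)$ has a cycle or contains a complete $k$-ary tree of height $j$ rooted at $v$. We have $|S^{(j)}|/n\to q_j$ in probability, where $q_0=1$ and $q_{j+1}=\psi_k(\lambda q_j)$. Since $q_j\downarrow q$,
\begin{equation}\label{eq:Supper}
|S|/n\leq q+o(1)\quad\text{with high probability.}
\end{equation}
This bound holds at every parameter greater than $\lambda_k$.

Adding an edge raises $\Phi$ by $1$ if both endpoints lie in $S$, and leaves $\Phi$ unchanged otherwise. In either case $S$ remains a maximizer, so $S(H)$ is increasing in $H$. Writing $\E_u$ for expectation in $G(n,u/n)$, we deduce that $\frac{d}{du}\E_u\Phi\leq\E_u|S|^2/(2n)$. This bound and the orientability theorem give $\E_{\lambda_k}\Phi=o(n)$. On the other hand, testing with the $(k+1)$-core shows that $\Phi\geq(\phi(x)-o(1))n$ with high probability. By \eqref{eq:phi},
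$$\frac12\int_{\lambda_k}^\lambda q(u)^2\,du-o(1)\leq\frac{\E_\lambda\Phi}{n}\leq\frac12\int_{\lambda_k}^\lambda\frac{\E_u|S|^2}{n^2}\,du+o(1)\,.$$
In view of \eqref{eq:Supper}, the integrand on the right converges to $q(u)^2$ in $L^1$. It is increasing in $u$ and $q(u)$ is continuous, so $\liminf\E_\lambda|S|^2/n^2\geq q^2$. Combining these expectations with the one-sided bounds in probability, we get $|S|/n\to q$ and $\Phi/n\to\phi(x)$ in probability. Since $\phi(x)/q=b$, Theorem \ref{thm:main} shows that $H[S]$, as a graph on $S$, converges locally in probability to $\mu_g$.

\emph{The local structure of $S$.} Call a vertex of the Poisson$(\lambda)$ tree \emph{strong} if it is the root of an infinite complete $k$-ary subtree, which may extend in any direction. Membership in $S^{(j)}$ is a local property, and $|S^{(j)}\setminus S|/n\to q_j-q$, which is small for large $j$. Small vertex sets in $H$ have small neighborhoods, as in Corollary \ref{cor:tight}. Letting $j\to\infty$, we see that $\mu_g$ is the law of the component of the root among the strong vertices, conditioned on the root being strong.

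Say that $u$ \emph{supports} a neighbor $v$ if $u$ is the root of an infinite complete $k$-ary subtree avoiding $v$. This happens exactly when $u$ has at least $k$ supporters other than $v$. A vertex is strong exactly when it has at least $k$ supporters. The children of a vertex fall into independent Poisson classes. The number that support it is Poisson$(x)$. The number that have exactly $k-1$ supporting children of their own is Poisson with mean $\lambda\,\Prob(\mathrm{Poisson}(x)=k-1)=\rho(x)$. When the parent is strong, its strong children are precisely those in these two classes.

Give type II to the vertices of the second class. Give a vertex of the first class type III if its parent supports it, and type I otherwise. Give the root type I. A strong vertex supports its supporting children exactly when it has at least $k+1$ supporters. Vertices of types I, II and III have $J$, $k$ and $J+1$ supporters, respectively. This gives the rules of $\cT_{k,x}$.
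\end{proof}

We also need a continuity property. If profiles $g_j$ converge pointwise to a continuous profile $g$, then $\mu_{g_j}\to\mu_g$. Indeed, for each $j$ take a sufficiently late member of a sequence with profile $g_j$. These matroids form a sequence with profile $g$, and Theorem \ref{thm:main} applies to it. \\

\noindent{\bf Proof of Theorem \ref{thm:family}.} Let $x\downarrow x_k$ in Proposition \ref{prop:identify}. Then $b\to0$, and the offspring laws of $\cT_{k,x}$ converge to those of $\cT_k$. So for $g(\alpha)=k\alpha$, the law $\mu_g$ is that of $\cT_k$. \qed \\

\noindent{\bf Proof of Corollary \ref{cor:edges}.} The graph $H_n$ is the uniform basis of $G_n$ in the matroid obtained by elongating by $(m-r(G_n))^+$ and then truncating to rank $m$. Since $r(G_n)=kn+o(n)$, its profile is
$$g(\alpha)=\min\big\{k\alpha+(c/2-k)^+,\ c/2\big\}\,.$$
So Theorem \ref{thm:almost} gives the convergence, and the limit is continuous in $c$. Part (1) follows from Proposition \ref{prop:identify} and Theorem \ref{thm:family}.

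For part (2), use $r_k$ on $K_n$. When $c<\lambda_k$, a uniform $m$-edge graph is independent with high probability, so the limit is the Poisson$(c)$ tree. The case $c=\lambda_k$ follows by continuity.

For part (3) we may assume $1<c<2$, and we use the classical description of uniform forests in $K_n$ (see \cite{LP}). The sizes of the $j=n-m$ trees, in random order, are distributed as independent variables with $\Prob(\xi=i)=2i^{i-2}e^{-i}/i!$, conditioned to sum to $n$. We have $\E\xi=2$, $2j\sim(2-c)n$ and $\Prob(\xi=i)\asymp i^{-5/2}$. So the conditioning event has probability at least of order $n^{-5/2}$, and it does not affect the limiting frequency of any fixed size. The fraction of vertices in trees of size $i$ thus tends to $(2-c)i^{i-1}e^{-i}/i!$. Given its vertex set each tree is uniform, so these vertices contribute the Poisson$(1)$ tree with mass $2-c$. The remaining mass $c-1$ comes from uniform trees of diverging size, which converge to $\cT_1$. \qed

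\section{Concluding remarks and open problems}

\subsection{The remaining densities}
For $k\geq2$ and $\lambda_k<c<2k$, Corollary \ref{cor:edges} gives a universal limit but does not describe it. To do so it would suffice to analyze the count matroid on the complete graph. \\

\noindent{\bf Question.} Is $\mu_g$ a branching process with finitely many types whenever $g$ is piecewise linear with finitely many pieces?

\subsection{Higher dimensions}
The argument of Lemma \ref{lem:upper} and Theorem \ref{thm:conc} apply equally to permutation-invariant matroids on the triples of an $n$-element set, such as the matroid whose bases are two-dimensional hypertrees. The clique-growing argument of Section \ref{sec:rank}, however, is specific to graphs. \\

\noindent{\bf Question.} Take permutation-invariant matroids of rank $O(n^2)$ on triples, and hosts in which every pair lies in exactly $d(n)\to\infty$ triples. Are the local statistics of the uniform basis asymptotically independent of the host?

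\end{document}
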